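\documentclass[11pt,reqno]{amsart}
\usepackage[text={155mm,245mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\JJ}{\mathcal{J}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pardeg}{pardeg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[A log Fano master space]{A log Fano master space for parabolic symplectic/orthogonal bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang and Wen that moduli spaces of semistable parabolic symplectic/orthogonal bundles on a smooth projective curve are of globally F regular type. The main point is that a master space for the variation of weights is log Fano. The proof needs no codimension estimate for the unstable locus, no infinite Grassmannians and no orbifold bundles.
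\end{abstract}

\maketitle

\section{Introduction}

Frobenius splitting, which goes back to Mehta and Ramanathan \cite{MR85}, is a source of vanishing theorems in positive characteristic. Smith \cite{S00} strengthened it to \emph{global F regularity}. A complex variety is of \emph{globally F regular type} when its general reduction modulo $p$ has this stronger property (see Section \ref{sec:main}). On a projective variety of this kind, nef line bundles have no higher cohomology. The basic examples are Fano varieties with rational singularities \cite{S00} and, by Schwede and Smith \cite{SS10}, log Fano varieties.

Mehta and Ramadas \cite{MR96} brought Frobenius splitting to moduli of parabolic bundles, in rank two on a generic curve. Sun and Zhou \cite{SZ20} proved that moduli spaces of parabolic vector bundles with fixed determinant are of globally F regular type, and Wang and Wen \cite{WW21} did the same for symplectic and orthogonal bundles. The related log Fano property was studied by Moon and Yoo \cite{MY} for $SL_r$. Zhang and Zhou \cite{ZZ26} recently proved it for simply connected classical groups in genus at least three.

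The proofs in \cite{SZ20,WW21,ZZ26} share one plan. One shows that the moduli space for a special choice of weights is Fano or log Fano. One then compares it with the given moduli space by bounding the codimension of the locus of non-stable bundles. In \cite{WW21} this involves orbifold bundles on a Galois cover, infinite Grassmannians, Picard groups of moduli spaces, a passage to spin groups, and a theorem on reducing GIT quotients modulo $p$. We prove their theorem without any of these steps.

\begin{thm}[Main theorem, see Theorem \ref{main}]\label{intro}
Let $C$ be a smooth projective complex curve of any genus. Consider the moduli space of semistable parabolic symplectic bundles on $C$, or of semistable parabolic orthogonal bundles of rank $r\neq2$, with arbitrary parabolic points, flag types and weights. Each of its connected components is of globally F regular type. In particular, nef line bundles on it have no higher cohomology.
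\end{thm}

The exclusion of orthogonal rank two is tacit in \cite{WW21}, and it is necessary (Remark \ref{ranktwo}).

Here is the idea. The moduli spaces for a whole open cone of weights are quotients of one affine variety $X$ by one group, taken at different characters. The anticanonical class of the moduli stack is a character $\kappa$ in that cone. Write $\kappa=\sum\beta_i\chi_i$, where $0<\beta_i\leq1$, the $\chi_i$ are general characters in the cone, and $\chi_0$ is nearly proportional to the given weights. The master space $Z$ of the $\chi_i$ is a quotient of a projective bundle over $X$. It is an orbifold, with an ample class $\xi$ and coordinate divisors $D_i\sim\xi-\chi_i$, and
\[
-K-\sum(1-\beta_i)D_i\ \equiv\ \kappa+\sum\beta_i(\xi-\chi_i)\ =\ \Big(\sum\beta_i\Big)\xi .
\]
So $Z$ is log Fano. The quotient at $\chi_0$ is a retract of an open subset of $Z$, and it maps onto the given moduli space. This is enough to transfer global F regularity, however large the unstable loci may be.

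The master space is due to Thaddeus \cite[\S3]{T96}. Boundaries of the above shape on a projective bundle were used by Kawamata and Okawa \cite[\S4]{KO15} to study Cox rings. The variety $X$ is modelled on the quiver constructions of \'Alvarez-C\'onsul--King \cite{ACK07} and Greb--Ross--Toma \cite{GRT16}, and it records the form on global sections as in \cite{GS03,WW21}. Adding parabolic points is a device of \cite{SZ20,WW21}; here it serves only to make a single bundle stable. The formula for the canonical class is well known. Our contribution is Proposition \ref{master} and its use in place of the plan described above.

The paper is arranged as follows.

In Section \ref{sec:basics}, we express parabolic weights through modifications of the bundle, and perturb them.

In Section \ref{sec:git}, we construct $X$ and study its semistable points.

In Section \ref{sec:can}, we locate the anticanonical class by Riemann--Roch.

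In Section \ref{sec:master}, we show that the master space is log Fano. That section uses nothing about bundles.

In Section \ref{sec:main}, we reduce modulo $p$ and prove the main theorem.

\section{Basics of parabolic symplectic/orthogonal bundles}\label{sec:basics}

\subsection{Parabolic bundles and their moduli space}
Varieties are irreducible and, until Section \ref{sec:main}, complex. Let $C$ be a smooth projective curve of genus $g\geq0$, and let $D\subset C$ be a finite set, possibly empty. Throughout, $E$ is a vector bundle of rank $r$ with a nondegenerate alternating or symmetric form $\omega:E\otimes E\to\OO_C$, and $n=\lfloor r/2\rfloor$. \emph{In the orthogonal case we assume $r\geq3$.}

\begin{defn}
A \emph{parabolic structure} on $E$ is a flag of isotropic subspaces of $E|_x$, of prescribed dimensions, for each $x\in D$. We write $\Phi_{x,i}$ for the member of dimension $i$, and $\Phi_{x,0}=0$. The \emph{weights} are rational numbers
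\[
\tfrac12=\alpha_{x,0}\geq\alpha_{x,1}\geq\dots\geq\alpha_{x,n}\geq\alpha_{x,n+1}=0,
\]
with $\alpha_{x,i}=\alpha_{x,i+1}$ whenever $\Phi_{x,i}$ is not defined. For an isotropic subbundle $F\subset E$ put
\begin{align}
\varepsilon_{x,i}(F)&=\dim(F|_x\cap\Phi_{x,i})+\dim(F|_x\cap\Phi_{x,i}^{\perp})-\rk F,\label{eps}\\
\pardeg F&=\deg F+\sum_{x\in D}\sum_{i=1}^n(\alpha_{x,i}-\alpha_{x,i+1})\,\varepsilon_{x,i}(F).\notag
\end{align}
The parabolic bundle is \emph{semistable} if $\pardeg F\leq0$ for every such $F$.
\end{defn}

In \cite{WW21} the form takes values in $\OO_C(-D)\cong L^{-2}$, and the weights $a_i(x)/K\in[0,1]$ are symmetric about $\frac12$. Tensoring by $L$ and subtracting $\frac12$ from the weights gives our convention, and does not change parabolic degrees.

Let $\mathcal P$ be the stack of parabolic bundles of the given type. It is a flag bundle over the stack of principal $Sp_r$ or $O_r$ bundles, so it is smooth. The semistable bundles form an open substack $\mathcal P^{ss}$ of finite type. Their moduli space is a normal projective scheme onto which $\mathcal P^{ss}$ maps (see \cite{BR89,WW21}). We use no other property of it.

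\begin{rem}\label{ranktwo}
In orthogonal rank one the moduli space is finite, and there is nothing to prove. In orthogonal rank two, take $D=\{x,y\}$ with equal weights in $(0,\frac12)$. The bundles $N\oplus N^{-1}$ with $\deg N=0$, equipped with the lines $N|_x$ and $N^{-1}|_y$, form a component isomorphic to the Jacobian. For $g\geq1$ it has $H^1(\OO)\neq0$, so the conclusion of Theorem \ref{intro} fails.
\end{rem}

\subsection{Flagged bundles and their modifications}
Let $S\supset D$ be a nonempty finite subset of $C$, and put $e=r|S|$. A \emph{flagged bundle} is a bundle $(E,\omega)$ with a complete isotropic flag $\Phi_{x,1}\subset\dots\subset\Phi_{x,n}$ at every $x\in S$. It has the following subsheaves $E_{x,j}$, each equal to $E$ away from $x$.
\begin{enumerate}
\item For $0\leq i\leq n$, let $E_{x,i}=\ker(E\to E|_x/\Phi_{x,i}^{\perp})$. Thus $E_{x,0}=E$ and $E/E_{x,i}\cong\Phi_{x,i}^*$.
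\item In the orthogonal case with $r=2n$, define $E_{x,n'}$ in the same way from the other Lagrangian subspace containing $\Phi_{x,n-1}$.
\item In the orthogonal case, let $E_{x,*}=\OO v+E_{x,1}(-x)$ near $x$. Here $v$ is a local section such that $v(x)$ spans $\Phi_{x,1}$ and $\omega(v,v)\equiv0\pmod{t^2}$, for a local parameter $t$ at $x$.
\end{enumerate}
In (3), any other choice is $uv+tv'$ with $u$ a unit and $\omega(v,v')(x)=0$, so $E_{x,*}$ is well defined. The quotient $E/E_{x,*}$ is an extension of $E|_x/\Phi_{x,1}$ by $(E/E_{x,1})(-x)$. All three constructions work in families.

Let $\JJ$ be the finite set of functions $J$ that choose one of these indices $J(x)$ at each $x\in S$. Put $E_J=\bigcap_xE_{x,J(x)}$. Then $E_0=E$, and every $E_J$ contains $E(-2S)$ and has colength at most $e$ in $E$.

\begin{defn}
For $c=(c_J)\in\QQ_{\geq0}^{\JJ}$ and an isotropic subbundle $F$, put
\[
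\delta_J(F)=\deg(F\cap E_J)+\deg(F^{\perp}\cap E_J)-\deg E_J,\qquad \delta_c(F)=\sum_Jc_J\delta_J(F).
\]
A flagged bundle is \emph{$c$-semistable} if $\delta_c(F)\leq0$ for all such $F$. We call $c$ \emph{positive} if all $c_J>0$, and \emph{normalized} if $\sum c_J=1$.
\end{defn}

Since $E/F^{\perp}\cong F^*$, we have $\deg F^{\perp}=\deg F$. Hence
\[
\delta_J(F)=2\deg F+\sum_{x\in S}\varepsilon_{x,J(x)}(F),
\]
where $\varepsilon_{x,j}(F)$ is the length of $E/E_{x,j}$ minus the lengths of the images of $F$ and $F^{\perp}$ in it. For $j=i\in\{0,\dots,n\}$ the two images have lengths $\rk F-\dim(F|_x\cap\Phi_{x,i}^\perp)$ and $i-\dim(F|_x\cap\Phi_{x,i})$, so the notation agrees with \eqref{eps}. In all cases $|\varepsilon_{x,j}(F)|\leq r$. Therefore, for normalized $c$ and $c'$,
\begin{equation}\label{lip}
|\delta_c(F)-\delta_{c'}(F)|\leq e\,\|c-c'\|,\qquad\text{where }\|c\|=\sum|c_J|.
\end{equation}

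Given numbers $c_{x,j}\geq0$ with $\sum_jc_{x,j}=1$ for each $x$, their \emph{product} is the normalized vector $c_J=\prod_xc_{x,J(x)}$. It satisfies $\delta_c(F)=2\deg F+\sum_{x,j}c_{x,j}\varepsilon_{x,j}(F)$. Let $a$ be the product of the numbers
\[
a_{x,i}=2(\alpha_{x,i}-\alpha_{x,i+1})\quad(x\in D,\ 0\leq i\leq n),\qquad a_{x,0}=1\quad(x\in S\setminus D),
\]
all other $a_{x,j}$ being zero. Then $\delta_a=2\pardeg$.

\begin{lem}\label{perturb}
Let $E$ be a semistable parabolic bundle. One can choose $S$, complete flags on $E$ refining the given ones, and a nonempty open cone $\Omega\subset\QQ_{>0}^{\JJ}$ such that for every $c\in\Omega$:
\begin{enumerate}
\item $E$ is $c$-semistable;
\item the parabolic bundle underlying any $c$-semistable flagged bundle is semistable.
\end{enumerate}
\end{lem}

\begin{proof}
The nonzero isotropic $F\subset E$ with $\pardeg F=0$ have bounded degree. So they belong to a finite type family of nonzero subbundles, of dimension at most some $d\geq0$. Form $S$ by adding $2d+1$ points to $D$.

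The isotropic lines in $E|_x$ form an irreducible variety and span $E|_x$. Thus orthogonality to $F|_x$ is a nontrivial closed condition on such a line, and imposing it at $d+1$ points has codimension greater than $d$. For general lines $\Phi_{x,1}$ at the new points, each $F$ in the family is therefore orthogonal to at most $d$ of them. We always have $\varepsilon_{x,1}(F)\leq1$, and $\varepsilon_{x,1}(F)=-1$ if $F|_x$ is not orthogonal to $\Phi_{x,1}$. Hence
\[
\sum_{x\in S\setminus D}\varepsilon_{x,1}(F)\leq-1\qquad\text{whenever } F\neq0\text{ is isotropic and }\pardeg F=0 .
\]
Complete all the flags arbitrarily.

Let $\ell$ be a common denominator of the weights, so that $\delta_a$ takes values in $\frac2\ell\mathbb Z$. Define $b$ like $a$, except that $b_{x,0}=1-\eta$ and $b_{x,1}=\eta$ at the new points. Then $\delta_b=\delta_a+\eta\sum_{x\in S\setminus D}\varepsilon_{x,1}$. Choose a rational $\eta>0$ so small that $(d+1)\eta\leq1/\ell$ and $e\|b-a\|<1/\ell$. Then $\delta_b(F)\leq-\eta$ for all nonzero isotropic $F\subset E$.

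Let $\Omega$ be the cone over the positive normalized $c$ with $e\|c-b\|<\eta$. Now \eqref{lip} gives (1). It also gives $\delta_a<2/\ell$, hence $\delta_a\leq0$, on any $c$-semistable flagged bundle. This is (2).
\end{proof}

\section{One parameter space for all weights}\label{sec:git}

\subsection{Construction of the parameter space}
Fix $S$, a line bundle $\OO(1)$ of degree one on $C$, and a large integer $m$. Let $V_J$ be a vector space of dimension $\deg E_J+r(m+1-g)$. Put $V=V_0$ and $P=\dim V=r(m+1-g)$, so that $P-e\leq\dim V_J\leq P$. Let $W$ be the vector space of tuples $(\phi,(\iota_J)_{J\neq0})$, where
\[
\phi:V\otimes V\to H^0(\OO(2m))\ \text{ is alternating (resp.\ symmetric)},\qquad\iota_J\in\Hom(V_J,V).
\]
We put $\iota_0=\mathrm{id}$. The group $G=\prod_{J\in\JJ}GL(V_J)$ acts on $W$.

Call $E$ \emph{regular} if $E(m)$ is globally generated and $H^1(E(m)(-2S))=0$. A regular flagged bundle, together with isomorphisms $V_J\cong H^0(E_J(m))$, gives a point of $W$. Here $\phi$ is induced by $\omega$, and the $\iota_J$ are the inclusions.

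\begin{lem}\label{param}
These points form a smooth locally closed subscheme $R'\subset W$, and $[R'/G]$ is the stack of regular flagged bundles. Moreover $R'$ is closed in the locus where all $\iota_J$ are injective and $\phi$ comes from a regular $(E,\omega)$ with $V\cong H^0(E(m))$.
\end{lem}

\begin{proof}
View $\phi$ as a map $\tilde\phi:V\otimes\OO_C\to V^*\otimes\OO(2m)$. Impose the closed condition that its $(r+1)$-minors vanish, and the open condition that its $r$-minors have no common zero on $C$. The image is then a subbundle $E(m)$ of rank $r$, compatible with base change, on which $\phi$ induces a nondegenerate form. Impose also the open conditions that $E$ is regular and that $V\to H^0(E(m))$ is bijective. This inverts the construction of $\phi$ from $\omega$, also in families. So we obtain a locally closed subscheme $R_0$ of the space of forms, which represents regular pairs $(E,\omega)$ with an isomorphism $V\cong H^0(E(m))$.

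The subspaces $H^0(E_J(m))\subset V$ determine the flags, since $H^0(E_{x,i}(m))$ has image $\Phi_{x,i}^{\perp}$ in the fibre at $x$. So they embed the bundle of flags over $R_0$, which is proper over $R_0$, as a closed subscheme of $R_0$ times a product of Grassmannians. The scheme $R'$ is its inverse image in the locus where the $\iota_J$ are injective. It is a $G$-torsor over the stack of regular flagged bundles, hence smooth.
\end{proof}

Let $R$ be a connected component of $R'$, and let $X$ be its closure in $W$. Then $X$ is an affine $G$-variety and $R$ is open in $X$. The one parameter subgroup with weight $-1$ on $V$ and weight $-2$ on the other $V_J$ contracts $W$ to the origin. Hence $\CC[X]^G=\CC$.

\subsection{The semistable points}
For a character $\chi$, let $\CC[X]_\chi$ be the space of functions with $f(gx)=\chi(g)f(x)$. We write characters additively. The semistable locus $X^{ss}(\chi)$ is the set where some element of some $\CC[X]_{N\chi}$, $N>0$, is nonzero. Its good quotient is
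\[
X/\!/_{\chi}G=\Proj\bigoplus_{N\geq0}\CC[X]_{N\chi}.
\]
Both depend only on the ray of $\chi$, so they make sense for rational characters. King's form of the Hilbert--Mumford criterion \cite[Proposition 2.5]{K94} says that $x$ is semistable if and only if $\langle\chi,\gamma\rangle\geq0$ for every one parameter subgroup $\gamma$ such that $\lim_{t\to0}\gamma(t)x$ exists.

We identify $\QQ^{\JJ}$ with the space of rational characters of $G$ by $c\mapsto\chi_c=-\sum_Jc_J\det_{V_J}$. In the rest of this section $c$ is positive and, without loss of generality, normalized. Given a point of $X$ and a subspace $A\subset V$, put
\[
w(A)=\sum_Jc_J\dim\iota_J^{-1}(A).
\]

\begin{lem}\label{HM}
A point of $X$ is $\chi_c$-semistable if and only if
\begin{equation}\label{ss}
w(A)+w(B)\leq w(V)\qquad\text{for all }A\subset B\subset V\text{ with }\phi(A,B)=0 .
\end{equation}
\end{lem}

\begin{proof}
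A one parameter subgroup $\gamma$ is a grading of each $V_J$. The limit exists exactly when $\iota_J(V_J^{\geq s})\subset V^{\geq s}$ and $\phi(V^{\geq s},V^{\geq1-s})=0$ for all $J$ and $s$. Moreover
\[
-\langle\chi_c,\gamma\rangle=\sum_{s\geq1}\sum_Jc_J\big(\dim V_J^{\geq s}+\dim V_J^{\geq1-s}-\dim V_J\big).
\]
If the limit exists, the term of index $s$ is at most $w(V^{\geq s})+w(V^{\geq1-s})-w(V)$. So \eqref{ss} implies semistability. For the converse, split each filtration $\iota_J^{-1}A\subset\iota_J^{-1}B\subset V_J$, and give the three pieces the weights $1,0,-1$.
\end{proof}

A bundle $Q$ that is generically generated by global sections contains a trivial subsheaf of colength $\deg Q$. It therefore satisfies
\begin{equation}\label{h0}
h^0(Q)\leq\deg Q+\rk Q .
\end{equation}

\begin{prop}\label{inR}
If $m$ is large in terms of $r$, $g$ and $|S|$, then $X^{ss}(\chi_c)\subset R$ for all positive $c$.
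\end{prop}

\begin{proof}
Take a semistable point. Apply \eqref{ss} with $B=V$ and $A=\{v:\phi(v,V)=0\}$. It gives $w(A)=0$, so $A=0$ and all $\iota_J$ are injective. Consequently $\dim A-e\leq w(A)\leq\dim A$ for every subspace $A$, and the pairs in \eqref{ss} satisfy
\begin{equation}\label{rough}
\dim A+\dim B\leq P+2e .
\end{equation}

Let $Q$ be the image of $\tilde\phi$. It is a globally generated bundle of rank $r'\leq r$, and $V\subset H^0(Q)$. The induced form gives an injection $Q\subset Q^*(2m)$, of colength $2(r'm-\deg Q)$. By \eqref{h0},
\[
r(m+1-g)=P\leq h^0(Q)\leq\deg Q+r'\leq r'(m+1).
\]
For $m\geq rg$ this forces $r'=r$. It then shows that $V$ has codimension at most $rg$ in $H^0(Q)$, and that $Q$ has colength at most $2rg$ in $Q^*(2m)$.

Suppose that $H^1(Q(-2S))\neq0$. By Serre duality there is a nonzero map $Q\to K_C(2S)$. Let $F$ be its kernel. The orthogonal of $F$ is the line bundle $N=Q\cap(Q/F)^*(2m)$, and
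\[
\deg N\geq2m-\deg K_C(2S)-2rg .
\]
For large $m$ this exceeds $m$. Then $N\otimes N\to\OO(2m)$ vanishes, so $N\subset N^\perp=F$. The pair $A=V\cap H^0(N)$, $B=V\cap H^0(F)$ is thus allowed in \eqref{ss}. But
\[
\dim A\geq\deg N+1-g-rg,\qquad\dim B\geq P-h^0(K_C(2S)),
\]
which contradicts \eqref{rough} for large $m$.

So $H^1(Q(-2S))=0$, and $P\leq h^0(Q)=\deg Q+r(1-g)\leq P$. Hence $V=H^0(Q)$, $\deg Q=rm$, and the form on $Q$ is nondegenerate. Our point now lies in a locus in which $R$ is closed, by Lemma \ref{param}. As it lies in the closure of $R$, it lies in $R$.
\end{proof}

\begin{prop}\label{compare}
\begin{enumerate}
\item A $\chi_c$-semistable point of $R$ defines a $c$-semistable flagged bundle.
\item Fix a flagged bundle $E$. For $m$ large in terms of $E$, it is regular, and its points are $\chi_c$-semistable for every positive $c$ for which $E$ is $c$-semistable.
\end{enumerate}
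\end{prop}

\begin{proof}
For isotropic $F$ put $A_F=H^0(F(m))$ and $B_F=H^0(F^{\perp}(m))$. We have $\iota_J^{-1}A_F=H^0((F\cap E_J)(m))$, and likewise for $B_F$. So Riemann--Roch gives
\begin{equation}\label{RR}
w(A_F)+w(B_F)-w(V)\geq\delta_c(F),
\end{equation}
with equality if $F(m)(-2S)$ and $F^{\perp}(m)(-2S)$ have no $H^1$. This proves (1).

For (2), choose $\mu\geq0$ and an injection $E\subset\OO(\mu)^{\oplus r}$. Put $d_0=e+r(\mu+g)$. The subbundles $F\subset E$ of degree at least $-d_0$ form a bounded family. Take $m$ so large that $E$ is regular and $H^1(F(m)(-2S))=0$ for all of them.

Given $A\subset B$ as in \eqref{ss}, let $F(m)$ be the subbundle generically generated by $A$. Then $F$ is isotropic, $A\subset A_F$ and $B\subset B_F$. If $\deg F=\deg F^{\perp}\geq-d_0$, then \eqref{RR} is an equality, and \eqref{ss} follows. Suppose that $\deg F<-d_0$. A coordinate projection embeds $F^{\perp}$ in $\OO(\mu)^{\oplus(r-\rk F)}$. Together with \eqref{h0} for $F(m)$, this gives
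\[
w(A)+w(B)\leq\dim A_F+\dim B_F\leq\deg F+r(m+\mu+1)<P-e\leq w(V).\qedhere
\]
\end{proof}

\begin{lem}\label{stab}
Let $\gamma$ be a one parameter subgroup of $G$ fixing a point of $R$. If $\langle\chi,\gamma\rangle=0$ for all characters $\chi$ of $G$, then $\gamma$ is trivial.
\end{lem}

\begin{proof}
By Lemma \ref{param}, $\gamma$ comes from an action of $\Gm$ on a flagged bundle $E$. Fix $x\in S$. The action is trivial on each $\det H^0(E_J(m))$, hence on $\det(E/E_{x,i})=\det\Phi_{x,i}^*$ for each $i$. As it preserves $\omega$, all its weights on $E|_x$ vanish. The weight summands of $E$ have constant rank, so the action is trivial.
\end{proof}

\section{Theta line bundles and the canonical class}\label{sec:can}

A character $\chi$ defines a line bundle on $[R/G]$, whose sections are the functions with $f(gx)=\chi(g)f(x)$. In this way $\chi_c$ is the theta bundle $\bigotimes_J\det H^0(E_J(m))^{-c_J}$. For rational line bundles on a stack, the symbol $\equiv$ means that they have equal degree on every smooth projective curve mapping to the stack.

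\begin{prop}\label{canonical}
There is a positive $c$ such that $-K_{[R/G]}\equiv\chi_c$.
\end{prop}

\begin{proof}
Let $T$ be a smooth projective curve mapping to $[R/G]$. Let $E$ be the corresponding family on $T\times C$, and let $\pi$ be the projection to $T$. Put
\[
\lambda=-\deg R\pi_*E,\qquad q_{x,j}=\deg\pi_*(E/E_{x,j}),\qquad y_{x,i}=-\deg(\Phi_{x,i}/\Phi_{x,i-1}).
\]
Since $E\cong E^*$, the class $c_1(E)$ is numerically trivial. So Grothendieck--Riemann--Roch gives $\lambda=-\ch_2(E)=-\deg R\pi_*E(m)$. If $c$ is the product of numbers $c_{x,j}$, it follows that
\begin{equation}\label{degchi}
\deg_T\chi_c=\lambda+\sum_{x,j}c_{x,j}\,q_{x,j}.
\end{equation}
Dropping $x$ from the notation, the description of the quotients $E/E_{x,j}$ in Section \ref{sec:basics} gives
\begin{equation}\label{rel}
q_0=0,\qquad q_i=y_1+\dots+y_i,\qquad q_*=2q_1,\qquad q_n+q_{n'}=2q_{n-1}.
\end{equation}

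The tangent complex of the stack of bundles without flags is $R\pi_*(\operatorname{ad}E)[1]$. Here $\operatorname{ad}E=S^2E$ in the symplectic case and $\operatorname{ad}E=\Lambda^2E$ in the orthogonal case. Thus $\ch_2(\operatorname{ad}E)=h\ch_2(E)$, with $h=r+2$ and $h=r-2$ respectively. Note that $h>0$. We obtain
\[
\deg_T(-K_{[R/G]})=h\lambda+\sum_{x\in S}\tau_x,
\]
where $\tau_x$ is the degree of the relative tangent bundle of the flag bundle at $x$. It is the sum of the positive roots. These are $y_i\pm y_j$ for $i<j$, together with $2y_i$ for $Sp_{2n}$ and $y_i$ for $O_{2n+1}$. Therefore
\[
\tau_x=2(q_1+\dots+q_{n-1})+
\begin{cases}2q_n&\text{for }Sp_{2n},\\ q_n&\text{for }O_{2n+1},\\ 0&\text{for }O_{2n}.\end{cases}
\]
In the symplectic case add $2q_0$ to this expression. In the orthogonal case add $\frac14(q_0+q_*-2q_1)$, and for even $r$ add also $\frac14(q_n+q_{n'}-2q_{n-1})$. By \eqref{rel} the value does not change. Now every $q_j$ has a positive coefficient, independent of $T$, and the coefficients have sum $h$. Write them as $hc_{x,j}$, and let $c$ be the product of the $c_{x,j}$. Then \eqref{degchi} gives $-K_{[R/G]}\equiv\chi_{hc}$.
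\end{proof}

\section{The master space}\label{sec:master}

A normal projective variety $Z$ is \emph{log Fano} if there is an effective $\QQ$-divisor $\Delta$ such that $(Z,\Delta)$ is klt and $-(K_Z+\Delta)$ is ample.

\begin{prop}\label{master}
Let a connected reductive group $G$ act on an affine variety $X$ with $\CC[X]^G=\CC$, and let $R\subset X$ be a smooth invariant open subset. Let $\mathcal C\not\ni0$ be an open convex cone in the space $\Xi$ of rational characters of $G$. Assume that:
\begin{enumerate}
\item[(a)] $X^{ss}(\chi)\subset R$ for all $\chi\in\mathcal C$;
\item[(b)] no nontrivial one parameter subgroup fixing a point of $R$ is orthogonal to $\Xi$;
\item[(c)] $-K_{[R/G]}\equiv\kappa$ for some $\kappa\in\mathcal C$.
\end{enumerate}
Let $\Omega\subset\mathcal C$ be a nonempty open cone with $X^{ss}(\chi)\neq\emptyset$ for all $\chi\in\Omega$. Then for some $\chi_0\in\Omega$, the quotient $Y=X/\!/_{\chi_0}G$ is a retract of an open subset $Z^\circ$ of a log Fano variety $Z$. That is, there are morphisms $Y\to Z^\circ\to Y$ whose composite is the identity.
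\end{prop}

\begin{proof}
\emph{Step 1: choice of characters.} Consider the maximal tori $T'$ of the stabilizers of points of $R$. Each is conjugate to the identity component of a stabilizer for the action of a fixed maximal torus of $G$. A torus acting on an affine variety has finitely many stabilizers, so there are finitely many $T'$ up to conjugacy. By (b), $\Xi$ surjects onto the space of rational characters of each $T'$.

Choose $\chi_0\in\Omega$ and a basis $\chi_1,\dots,\chi_k\in\mathcal C$ of $\Xi$ in which $\kappa$ has positive coordinates. These are open conditions. By a general choice we can therefore arrange that:
\begin{enumerate}
\item[($*$)] for each $T'$, every subfamily of $\chi_0,\dots,\chi_k$ restricts to a family of rational characters of $T'$ that is linearly independent or spanning.
\end{enumerate}
For small rational $\beta_0>0$, the coordinates of $\kappa-\beta_0\chi_0$ are still positive. After multiplying the $\chi_i$ by a suitable positive integer, they are genuine characters and
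\[
\kappa=\sum_{i=0}^k\beta_i\chi_i,\qquad\beta_i\in\QQ,\quad0<\beta_i\leq1 .
\]

\emph{Step 2: the master space and the retraction.} Let $\hat G=G\times\Gm$ act on $X\times\mathbb A^{k+1}$ by
\[
(g,t)\cdot(x,(u_i))=\big(gx,(t\chi_i(g)^{-1}u_i)\big).
\]
Let $\xi$ be the character $(g,t)\mapsto t$, and let $U$ be its semistable locus. The quotient is the projective variety
\[
Z=\Proj\mathcal A,\qquad\mathcal A=\bigoplus_{\nu\in\mathbb Z_{\geq0}^{k+1}}\CC[X]_{\nu_0\chi_0+\dots+\nu_k\chi_k}\,u^{\nu},
\]
where $\mathcal A$ is graded by the degree in $u$. The terms with $\nu_1=\dots=\nu_k=0$ form a subring $\mathcal A'$ with $\Proj\mathcal A'=Y$. Setting $u_1=\dots=u_k=0$ is a graded retraction $\mathcal A\to\mathcal A'$. These two ring maps give $Y\to Z^\circ\to Y$, where $Z^\circ$ is the complement of the zero locus of $\mathcal A'_+$.

\emph{Step 3: $Z$ is an orbifold.} Let $(x,u)\in U$. Some $fu^{\nu}\in\mathcal A$ with $\nu\neq0$ is nonzero there. Then $x$ is semistable for $\sum\nu_i\chi_i\in\mathcal C$, so $x\in R$ by (a). Thus $U$ is open in $R\times\mathbb A^{k+1}$, and it is smooth.

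Consider a one parameter subgroup of $\hat G$ fixing $(x,u)$. It is killed by $\xi$, since $fu^\nu$ is nonzero at this point. So it is a one parameter subgroup $\gamma$ of $G$, and it lies in a maximal torus $T'$ of the stabilizer of $x$. Put $I=\{i:\nu_i>0\}$. Since $f(x)\neq0$, the character $\sum_{i\in I}\nu_i\chi_i$ is trivial on $T'$. By ($*$), the $\chi_i$ with $i\in I$ must span the rational characters of $T'$. But for $i\in I$ we have $u_i\neq0$, so $\langle\chi_i,\gamma\rangle=0$. Hence $\gamma$ is trivial.

Closed orbits in $U$ have reductive stabilizers, which must therefore be finite. So closed orbits have dimension $\dim\hat G$, and none lies in the boundary of another orbit. It follows that all orbits in $U$ are closed with finite stabilizers. Thus $\mathcal Z=[U/\hat G]$ is a smooth proper Deligne--Mumford stack with coarse space $Z$.

\emph{Step 4: $Z$ is log Fano.} The divisors $D_i=\{u_i=0\}$ on $\mathcal Z$ have normal crossings, and $D_i\sim\xi-\chi_i$. Put $\mathcal D=\sum(1-\beta_i)D_i$, which has coefficients in $[0,1)$. The stack $\mathcal Z$ is open in the total space of the direct sum of the line bundles $\xi-\chi_i$ over $[R/G]\times B\Gm$. Hence $-K_{\mathcal Z}\equiv\kappa+\sum(\xi-\chi_i)$ by (c), and
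\begin{equation}\label{key}
-(K_{\mathcal Z}+\mathcal D)\equiv\kappa+\sum\beta_i(\xi-\chi_i)=\Big(\sum\beta_i\Big)\xi .
\end{equation}

By Luna's slice theorem \cite{L73}, $Z$ is \'etale locally the quotient of a smooth \'etale chart of $\mathcal Z$ by a finite group. In particular it is normal and $\QQ$-factorial. Suppose that above a prime divisor of $Z$ the charts have ramification index $\rho$ and $\mathcal D$ has coefficient $d$. Give that divisor the coefficient $(\rho-1+d)/\rho$. This defines an effective $\QQ$-divisor $\Delta$ such that $K_Z+\Delta$ pulls back to $K_{\mathcal Z}+\mathcal D$. The klt property descends under such finite crepant maps \cite[Proposition 5.20]{KM98}, so $(Z,\Delta)$ is klt.

Finally, a multiple of $\xi$ descends to an ample line bundle on $Z$. Every curve in $Z$ is the image of a smooth projective curve mapping to $\mathcal Z$, because $\mathcal Z$ has a finite cover by a scheme. So by \eqref{key}, $-(K_Z+\Delta)$ is numerically equivalent to an ample $\QQ$-divisor, and is ample.
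\end{proof}

\section{Globally F regular type and the main theorem}\label{sec:main}

\begin{defn}
A normal variety $M$ over a perfect field of positive characteristic, with Frobenius map $\mathrm{Fr}$, is \emph{globally F regular} if for every effective divisor $B$ the map $\OO_M\to\mathrm{Fr}^j_*\OO_M(B)$ splits for some $j>0$. A complex variety is of \emph{globally F regular type} if it has a model over a finitely generated subring of $\CC$ whose geometric fibres over the closed points of a dense open set are globally F regular.
\end{defn}

This condition implies the one in \cite[\S6]{WW21}, which asks only for a dense set of primes. We need two known results.

\begin{thm}\label{known}
\begin{enumerate}
\item A complex log Fano variety is of globally F regular type \cite[Theorem 1.2]{SS10}.
\item If $M$ is projective and of globally F regular type, then $H^i(M,\mathcal L)=0$ for all nef line bundles $\mathcal L$ and all $i>0$ \cite[Corollary 5.5]{S00}.
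\end{enumerate}
\end{thm}

We prove the main theorem in the following form.

\begin{thm}\label{main}
Let $\mathcal U$ be a connected component of $\mathcal P^{ss}$, and let $\mathcal U\to M$ be a dominant morphism to a normal projective variety. Then $M$ is of globally F regular type, and nef line bundles on $M$ have no higher cohomology.
\end{thm}

Each connected component of the moduli space is dominated by one of the finitely many components of $\mathcal P^{ss}$. So this contains Theorem \ref{intro}.

The last ingredient is the usual descent of splittings (compare \cite[Corollary 6.4]{SS10}). A trace map makes its hypothesis survive reduction modulo $p$.

\begin{lem}\label{descent}
Let $Z^\circ$ be an open subset of a variety $Z$ of globally F regular type. Let $Y\to Z^\circ\xrightarrow{f}M$ be morphisms, where $Y$ and $M$ are projective varieties and $M$ is normal. If the composite $\psi:Y\to M$ is surjective, then $M$ is of globally F regular type.
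\end{lem}

\begin{proof}
Replace $Y$ by the closure of a closed point of the generic fibre of $\psi$. Then $\psi$ is generically finite, say of degree $d$. Spread everything out over a finitely generated subring of $\CC$, and pass to a geometric fibre over a closed point, keeping the notation. After shrinking the base we may assume the following: $Z$ is globally F regular, $Y$ and $M$ are integral, $M$ is normal, $\psi$ is surjective of degree $d$, and $d$ is invertible.

As $M$ is normal and $\psi$ is proper, the trace of function fields maps $\psi_*\OO_Y$ to $\OO_M$. So we have an $\OO_M$-linear map
\[
\theta:f_*\OO_{Z^\circ}\longrightarrow\psi_*\OO_Y\xrightarrow{\ \frac1d\mathrm{Tr}\ }\OO_M,\qquad\theta(1)=1 .
\]
Let $B$ be an effective divisor on $M$. After enlarging it we may assume that it is Cartier. Apply global F regularity of $Z$ to the closure of $f^*B$, and restrict to $Z^\circ$. This gives $\sigma:\mathrm{Fr}^j_*\OO_{Z^\circ}(f^*B)\to\OO_{Z^\circ}$ with $\sigma(1)=1$. The composite
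\[
\mathrm{Fr}^j_*\OO_M(B)\longrightarrow f_*\mathrm{Fr}^j_*\OO_{Z^\circ}(f^*B)\xrightarrow{f_*\sigma}f_*\OO_{Z^\circ}\xrightarrow{\ \theta\ }\OO_M
\]
sends $1$ to $1$, so it is the required splitting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a bundle $E$ in $\mathcal U$. Take $S$, complete flags on $E$, and $\Omega$ as in Lemma \ref{perturb}. Take $m$ large enough for Propositions \ref{inR} and \ref{compare}(2). Let $R$ be the component of $R'$ containing the points of $E$, and let $X$ be its closure.

We apply Proposition \ref{master} with $\mathcal C=\QQ_{>0}^{\JJ}$. Hypotheses (a), (b) and (c) are Proposition \ref{inR}, Lemma \ref{stab} and Proposition \ref{canonical}. For $c\in\Omega$, the locus $X^{ss}(\chi_c)$ contains the points of $E$, by Lemma \ref{perturb}(1) and Proposition \ref{compare}(2). So for some $c\in\Omega$, the projective variety $Y=X/\!/_{\chi_c}G$ is a retract of an open subset $Z^\circ$ of a log Fano variety $Z$.

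Forgetting the added flags gives a smooth morphism $X^{ss}(\chi_c)\to\mathcal P$. It lands in $\mathcal P^{ss}$, by Proposition \ref{compare}(1) and Lemma \ref{perturb}(2). Its image is open, is connected, and contains $E$, so it is dense in the irreducible stack $\mathcal U$. The resulting morphism $X^{ss}(\chi_c)\to M$ is dominant and $G$-invariant. It therefore descends to a surjection $Y\to M$.

By Theorem \ref{known}(1), $Z$ is of globally F regular type. Lemma \ref{descent}, with $f$ the composite $Z^\circ\to Y\to M$, shows that $M$ is too. The vanishing follows from Theorem \ref{known}(2).
\end{proof}

\begin{rem}
Two deeper results, not used above, show that $M$ is even log Fano. The variety $Y$ is the GIT quotient of $Z$ by the torus that rescales $u_1,\dots,u_k$. Projective GIT quotients of log Fano varieties are log Fano \cite[Corollary 3]{BGLM24}, and so are their normal projective images \cite[\S5]{FG12}. Thus in the symplectic case, the log Fano theorem of \cite{ZZ26} holds in every genus. This also gives the vanishing for nef line bundles directly from the Kawamata--Viehweg theorem.
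\end{rem}

\end{document}
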